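\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\sB}{\mathscr B}
\newcommand{\sO}{\mathscr O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rH}{\mathrm H}
\newcommand{\git}{/\!/}
\newcommand{\ov}{\overline}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
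\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\title{Morphisms of character varieties over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cotner proved that a finite homomorphism of reductive group schemes over a locally noetherian scheme $S$ induces a finite morphism of character varieties, and he left open the case of a general $S$. We show that finiteness fails in general, even for $\GL_m$, and we find the optimal hypotheses. For connected groups, the theorem holds over $S$ if and only if the $n$-torsion of $\sO_S$ is of finite type for every $n$. For possibly disconnected groups, it holds over all schemes locally of finite presentation over $S$ if and only if the $n$-torsion of their structure sheaves is coherent for every $n$. We also remove the assumption that the groups are smooth.
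\end{abstract}

\maketitle

\section{Introduction}

Fix a scheme $S$, a homomorphism $f\colon H\to G$ of $S$-affine group schemes, and a homomorphism $h\colon\Gamma'\to\Gamma$ of finitely generated groups. Write $\fX(\Gamma,H)=\uHom(\Gamma,H)\git H$ for the relative spectrum of the algebra of conjugation-invariant functions on the scheme of homomorphisms. Composition with $f$ and $h$ defines
\[
F\colon \fX(\Gamma,H)\to\fX(\Gamma',G).
\]
Settling a conjecture of Dat, Cotner \cite[Theorem 1.1]{Cotner} proved that $F$ is finite when $S$ is locally noetherian, $H$ and $G$ are smooth with reductive fibers and finite \'etale component groups, $f$ is finite, and $h(\Gamma')$ has finite index. Whether $F$ is finite over other bases, and whether its source is of finite type there, is left open in \cite[Remark 5.1]{Cotner}. This note determines how far the hypothesis on $S$ can be relaxed, and it weakens the other hypotheses as well.

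We call $H$ \emph{admissible} if it is flat and, fppf-locally on $S$, is a finitely presented closed subgroup of some $\GL_m$ with $\GL_m/H$ affine. Cotner's groups are admissible (Section~\ref{s:prelim}). So are many non-smooth groups, such as all finite locally free groups and all geometrically reductive flat affine groups of finite type over a field or a DVR. We say that $H$ is \emph{locally defined over $\bZ$} if it is fppf-locally the base change of a flat closed subgroup of some $\GL_{m,\bZ}$ with affine quotient. Every reductive group scheme with connected fibers has this property. We call the pair $(f,h)$ \emph{admissible} if
\begin{itemize}
\item $H$ is admissible, $G$ is fppf-locally a finitely presented closed subgroup of a general linear group, and $f$ is finite;
\item every element of $\Gamma$ has a positive power which is conjugate to an element of $h(\Gamma')$.
\end{itemize}

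Write $M[n]$ for the kernel of multiplication by $n$ on $M$. We call $S$ \emph{torsion-coherent} if $B[n]$ is a coherent $B$-module for every $n\ge1$ and every affine scheme $\Spec B$ locally of finite presentation over $S$. All $\bQ$-schemes are torsion-coherent. So are all \emph{stably coherent} schemes, meaning those for which every such $B$ is a coherent ring. These include locally noetherian schemes and the spectra of valuation rings and Pr\"ufer domains \cite[Chapter 7]{Glaz}.

\begin{theorem}\label{t:main}
Let $S$ be any scheme and let $(f,h)$ be admissible. Then $F$ is integral. Moreover:
\begin{enumerate}
\item If $\sO_S[n]$ is of finite type for every $n\geq1$ and $H$ is locally defined over $\bZ$, then $\fX(\Gamma,H)$ is of finite type over $S$ and $F$ is finite.
\item If $S$ is torsion-coherent, then $\fX(\Gamma,H)$ is of finite presentation over $S$ and $F$ is finite.
\end{enumerate}
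\end{theorem}

The condition on $S$ in (1) holds for every $\bZ$-flat scheme, every $\bF_p$-scheme and every integral scheme. Neither condition on $S$ can be weakened.

\begin{theorem}\label{t:converse}
Let $S$ be a scheme.
\begin{enumerate}
\item Suppose that $F$ is finite whenever $H=G=\GL_{m,S}$, $f=\id$, and $h$ is a surjection from a free group. Then $\sO_S[n]$ is of finite type for every $n\ge1$.
\item Suppose that, over every scheme locally of finite presentation over $S$, the morphism $F$ is finite whenever $h=\id_{\bZ}$ and $f$ is a closed embedding into some $\GL_m$ of an extension of a finite constant group by $\bG_m$. Then $S$ is torsion-coherent.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{t:main}(1) describes exactly the bases over which Cotner's theorem holds for connected groups. Among the classes of schemes which, like the locally noetherian ones, are stable under morphisms locally of finite presentation, the torsion-coherent schemes form the largest over which his theorem holds in full.

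The closest earlier results are the following.
\begin{enumerate}
\item Over a field, finiteness for a reductive subgroup $H\subset G$ and $h=\id$ was proved by Vinberg \cite{Vinberg} and Martin \cite{Martin}.
\item Under Cotner's hypotheses on $H$, $G$, $f$ and $h$, finiteness over a locally noetherian base and integrality over any base are in \cite{Cotner}.
\item Finite generation of invariants of reductive groups over noetherian rings is due to Seshadri \cite{Seshadri}, Franjou--van der Kallen \cite{FvdK} and Alper \cite{Alper}. For linearly reductive groups over non-noetherian rings, see \cite{MMP}.
\end{enumerate}

\begin{remark}\label{r:example}
The simplest counterexample is a version of the familiar one in which $\pm1$ acts on a polynomial ring. Let $H$ be a central extension of $(\bZ/2)^2$ by $\bG_m$ with commutator $-1$ over a ring $A$. One component of $H$ contributes the ring $A[t^{\pm2}]\oplus A[2]\cdot tA[t^{\pm2}]$ to $\sO(H)^H$. This is not of finite type if $A=\bZ[x_1,x_2,\dots]/(2x_1,2x_2,\dots)$.

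Lemma~\ref{l:heis} gives a similar example over $\bF_p[\epsilon,x_1,x_2,\dots]/(\epsilon^2,\epsilon x_1,\epsilon x_2,\dots)$, with commutator $1+\epsilon$. So the restriction on $H$ in Theorem~\ref{t:main}(1) is needed. We do not characterize the schemes $S$ for which finiteness holds for all disconnected groups over $S$ itself, with no requirement over other $S$-schemes. That class lies between the two classes in Theorem~\ref{t:main}.
\end{remark}

As in \cite{Cotner}, we prove integrality by the valuative criterion, which leads to a question about bounded subgroups. We answer it inside the building of $\GL_m$, using no structure theory for $H$. It then remains to decide when $\fX(\Gamma,H)$ is of finite type. The difficulty is that invariants do not commute with non-flat base change, so that noetherian approximation is not enough. We control the new invariants by means of van der Kallen's finiteness theorem for cohomology over $\bZ$ and a truncated Koszul resolution. These arguments also give the following statements.

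\begin{theorem}\label{t:aux}
\leavevmode
\begin{enumerate}
\item Let $O$ be a complete DVR with fraction field $K$, and let $\ov O$ be the valuation ring of an algebraic closure $\ov K$. Let $H\subset\GL_{m,O}$ be a flat closed subgroup with $\GL_m/H$ affine. Then every bounded subgroup of $H(K)$ is $H(\ov K)$-conjugate to a subgroup of $H(\ov O)$.
\item Let $A$ be a stably coherent ring, and let an admissible $A$-group $H$ act on an affine $A$-scheme $Z$ of finite presentation. Then $Z\git H$ is of finite presentation over $A$.
\end{enumerate}
\end{theorem}

For smooth $H$, part (1) follows from \cite[Lemma 4.3]{Cotner}. The main point of Theorem~\ref{t:converse} is the case of $\GL_m$. There we use a system of linear equations on vectors and covectors to imitate the action of a finite cyclic group, and we then realize this system inside a character variety.

\section{Preliminaries}\label{s:prelim}

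Unadorned tensor products are over $\bZ$. For a $\GL_m$-module $M$, we write $\rH^j(M)$ for its rational cohomology. It is computed by the Hochschild complex $M\otimes\bZ[\GL_m]^{\otimes\bullet}$, and $\rH^0(M)=M^{\GL_m}$. We use three known results.
\begin{enumerate}
\item[(A)] Let $\GL_m$ act on a finitely generated $\bZ$-algebra $R$, and compatibly on a finite $R$-module $M$. Then $\rH^0(R)$ is finitely generated and $\Spec R\to\Spec\rH^0(R)$ is surjective \cite{Seshadri,FvdK}. Each $\rH^j(M)$ is a finite $\rH^0(R)$-module (apply \cite[Theorem 10.5]{vdK} to the algebra $R\oplus M$). For $j>0$ we have $\rH^j(M)\otimes\bQ=0$, so $\rH^j(M)$ is killed by a positive integer.
\item[(B)] If $\Gamma$ is free, then the formation of $\fX(\Gamma,\GL_m)$ commutes with arbitrary base change, because $\bZ[\GL_m^N]$ has a good filtration \cite{Donkin}. Hence $\fX(\Gamma,\GL_m)$ is of finite type over every base.
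\item[(C)] A flat finitely presented closed subgroup $H\subset\GL_m$ is geometrically reductive if and only if $\GL_m/H$ is affine. A smooth affine group with reductive identity component and finite \'etale component group is geometrically reductive \cite[Theorems 9.4.1 and 9.7.6]{Alper}.
\end{enumerate}
For a group $H$ of the last kind, \'etale-locally $H^0$ is split and $H$ is a finite disjoint union of translates of $H^0$. Inducing a faithful representation of $H^0$ then gives a closed embedding $H\to\GL_m$, so $H$ is admissible by (C).

Suppose that $H\subset\GL_{m,A}$ is flat and finitely presented and that $X=\GL_m/H$ is affine. Then $X$ is smooth over $A$. Let $x_0\in X(A)$ be its base point, and put
\[
Y=\{(\rho,x)\in\uHom(\Gamma,\GL_m)\times X:\rho(\gamma)x=x\text{ for all }\gamma\in\Gamma\}.
\]
This affine $\GL_m$-scheme is $\GL_m\times^H\uHom(\Gamma,H)$, so
\begin{equation}\label{e:induce}
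\fX(\Gamma,H)=\Spec\rH^0(\sO(Y)).
\end{equation}
By standard limit arguments, $H$ and $X$ descend, with the same properties, to a finitely generated subring of $A$. The formation of $Y$ commutes with all base change. Invariants commute with flat base change and with filtered colimits.

Recall that a module is \emph{coherent} if it is finitely generated and its finitely generated submodules are finitely presented. Coherent modules are closed under kernels, cokernels and extensions, and a map from a finitely generated module to a coherent one has finitely generated kernel \cite[Tag 05CW]{Stacks}.

\begin{lemma}\label{l:coh}
Let $A$ be torsion-coherent, let $B$ be a finitely presented $A$-algebra, and let $M$ be a finitely presented $B$-module. Then $M[n]$ and $M/nM$ are coherent $B$-modules for all $n\ge1$.
\end{lemma}

\begin{proof}
The square-zero extension $B'=B\oplus M$ is finitely presented over $A$. Hence $B'[n]=B[n]\oplus M[n]$ is coherent over $B'$, and $M[n]$ is finitely generated over $B$. A finitely generated $B$-submodule of $M[n]$ is an ideal of $B'$ killed by $M$. It is finitely presented over $B'$, and therefore over $B$. For the second claim, apply the first to $M/nM$.
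\end{proof}

\section{Bounded subgroups}\label{s:bounded}

Let $O$, $K$, $\ov O$ and $\ov K$ be as in Theorem~\ref{t:aux}(1). Let $v$ be the valuation on $\ov K$ with $v(K^\times)=\bZ$. The following lemma is well known (compare \cite{Bass}).

\begin{lemma}\label{l:bass}
A finitely generated subgroup $\Delta\subset\GL_m(K)$ is bounded if all eigenvalues of its elements lie in $\ov O$.
\end{lemma}

\begin{proof}
After a finite extension of $K$, we may take $\Delta$ block upper triangular with absolutely irreducible diagonal blocks. By Burnside's theorem, the image of $\Delta$ in each block contains a basis of the matrix algebra. Since traces are integral, this image lies in the dual lattice for the trace pairing. It is thus bounded, and we may assume that the diagonal blocks are integral. Conjugation by a suitable block scalar matrix now makes a finite symmetric generating set of $\Delta$ integral.
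\end{proof}

We recall the building $\sB$ of additive norms on $K^m$ \cite{BT1,BT2}. For $g\in\GL_m(K)$ and $\lambda\in\bR^m$, let
\[
\alpha_{g,\lambda}\Big(\sum_i c_i\,ge_i\Big)=\min_i\,(v(c_i)-\lambda_i).
\]
For fixed $g$ these norms form an apartment. Any two points lie in a common apartment, and two apartments meet in a union of facets. The Euclidean metrics on the apartments make $\sB$ a complete CAT(0) space. An element of $\GL_m(K)$ which fixes a norm preserves all its balls, so it fixes the facet of that norm pointwise.

Suppose that $\lambda\in\bQ^m$, and choose a diagonal $t\in\GL_m(\ov K)$ with $v(t_i)=\lambda_i$. Then the unit ball of $\alpha_{g,\lambda}$ over $\ov K$ is the lattice $gt\ov O^m$. We call such norms \emph{rational}.

The function $\phi$ below is a non-archimedean Kempf--Ness function, of the kind studied in \cite{Burnol,Maculan}.

\begin{proof}[Proof of Theorem~\ref{t:aux}(1)]
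Embed $X=\GL_m/H$ equivariantly as a closed subscheme of a representation $E$ of $\GL_m$ on a finite free $O$-module. After adding a trivial summand, we may assume $x_0\neq0$. Let $v$ also denote the valuation on $E\otimes_O\ov K$ defined by the lattice $E$. Write $w_\chi$ for the weight components of a vector $w$, and set
\[
\phi(\alpha_{g,\lambda})=\min_\chi\big(v((g^{-1}x_0)_\chi)-\langle\chi,\lambda\rangle\big).
\]
At a rational norm this equals $v((gt)^{-1}x_0)$, which depends only on the lattice $gt\ov O^m$. Rational norms are dense in every facet, so $\phi$ is well defined on $\sB$. On each apartment it is a minimum of affine functions whose slopes lie in a fixed finite set. Hence $\phi$ is concave and Lipschitz on $\sB$. It is also $H(K)$-invariant. Therefore $\Omega=\{\phi\ge0\}$ is closed, convex and $H(K)$-stable, and it contains $\alpha_{1,0}$.

Let $\Delta\subset H(K)$ be a bounded subgroup. By the Bruhat--Tits fixed point theorem, $\Delta$ fixes a point of $\Omega$, and hence the whole facet $\Sigma$ of that point. In an apartment, the nonempty set $\Sigma\cap\Omega$ is defined by finitely many strict or weak linear inequalities with rational coefficients. So it contains a rational norm. We conclude that $\Delta$ preserves a lattice $g\ov O^m$, where $g\in\GL_m(\ov K)$ and $g^{-1}x_0\in X(\ov O)$.

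The map $\GL_m\to X$ is fppf, and every fppf cover of $\Spec\ov O$ has a section. Thus $g^{-1}x_0=kx_0$ for some $k\in\GL_m(\ov O)$. Then $\eta=gk$ lies in $H(\ov K)$, and $\Delta$ preserves $\eta\ov O^m$. This gives $\eta^{-1}\Delta\eta\subset H(\ov K)\cap\GL_m(\ov O)=H(\ov O)$.
\end{proof}

\section{Invariants after base change}\label{s:invariants}

We first treat actions which are defined over $\bZ$.

\begin{lemma}\label{l:overZ}
Let $\GL_m$ act on a finitely generated $\bZ$-algebra $R$, and let $A$ be a ring such that every ideal $A[n]$ is finitely generated. Then $\rH^0(R\otimes A)$ is a finite module over $\rH^0(R)\otimes A$.
\end{lemma}

\begin{proof}
Choose $e,e'\geq1$ such that $e$ kills the torsion of $R$ and $e'$ kills $\rH^1(R)$. Put $n=ee'$. We claim that for every abelian group $N$ the natural map
\[
(\rH^0(R)\otimes N)\oplus\bigoplus_{d\mid n}\rH^0(R/dR)\otimes N[d]\longrightarrow\rH^0(R\otimes N)
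\]
is surjective. Each $\rH^0(R/dR)$ is finite over $\rH^0(R)$, so the case $N=A$ gives the lemma.

Both sides commute with filtered colimits and direct sums, and the case $N=\bZ$ is trivial. So let $N=\bZ/q$, and let $r\in R$ be invariant modulo $q$. If $\delta$ is the Hochschild differential, then $\delta r=qc$ for some $1$-cochain $c$. Now $\delta c$ is torsion, so $ec$ is a cocycle, and $nc=\delta r'$ for some $r'\in R$. Write $d=\gcd(q,n)=aq+bn$ and put $r''=ar+br'$. Then $\delta r''=dc$. Thus $r''$ is invariant modulo $d$, and $r-(q/d)r''$ is invariant. Since $q/d\in N[d]$, this proves the claim.
\end{proof}

Now fix a representation $W$ of $\GL_m$ on a finite free $\bZ$-module. Put $P=\Sym W$ and $C=\rH^0(P)$. For a ring $A$, the $A$-algebras $P_A=P\otimes A$ and $C_A=C\otimes A$ are finitely presented.

An \emph{isogeny} of $C_A$-modules is a map whose kernel and cokernel are killed by a positive integer. Inverting isogenies produces an abelian category, in which the Hom groups are the usual ones tensored with $\bQ$. In this category the modules isogenous to finitely presented ones are closed under cokernels, and hence under direct summands.

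The ring $\bZ[\GL_m]$ is the increasing union of the subcoalgebras
\[
V_k={\det}^{-k}\cdot\{\text{polynomials of degree at most $2mk$ in the matrix entries}\}.
\]
Each $V_k$ is finite free over $\bZ$, and $\bZ[\GL_m]/V_k$ is torsion-free.

\begin{lemma}\label{l:induced}
Let $N$ be a finitely presented $A$-module with an $A$-linear action of $\GL_m$.
\begin{enumerate}
\item The $C_A$-module $\rH^0(P\otimes N)$ is isogenous to a finitely presented one, and $\rH^j(P\otimes N)$ is isogenous to $0$ for $j>0$.
\item If $A$ is torsion-coherent and $N$ is killed by a positive integer, then every $\rH^j(P\otimes N)$ is a coherent $C_A$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N^0$ denote $N$ with the trivial action. For $V=V_k$ with $k$ large, the coaction is an equivariant map $\iota\colon N\to V\otimes N^0$. It is split as a map of $A$-modules by the counit. The universal coefficient theorem gives exact sequences of $C_A$-modules
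\begin{equation}\label{e:uct}
0\to\rH^j(P\otimes V)\otimes N^0\to\rH^j(P\otimes V\otimes N^0)\to\Tor_1^{\bZ}(\rH^{j+1}(P\otimes V),N^0)\to0.
\end{equation}

(1) By (A) and \eqref{e:uct}, the assertions hold for $V\otimes N^0$ in place of $N$. It is enough to show that a nonzero integer multiple of $\id_N$ factors equivariantly through $\iota$. The module $N$ is a module over the dual algebra $V^*$, and $\iota\colon N\to\Hom_{\bZ}(V^*,N)$ is given by $\iota(x)(b)=bx$. The algebra $V^*\otimes\bQ$ is semisimple. Clearing denominators in a separability idempotent, we find $\sum a_i\otimes b_i\in V^*\otimes V^*$ such that $\sum a_ib_i=n\ge1$ and $\sum aa_i\otimes b_i=\sum a_i\otimes b_ia$ for all $a\in V^*$. The map $\varphi\mapsto\sum a_i\varphi(b_i)$ is then $A$-linear and equivariant, and its composite with $\iota$ is $n$.

(2) Let $Q$ be a finite $C$-module, with a presentation $0\to Q'\to C^r\to Q\to0$. The modules $Q\otimes N^0$, $Q'\otimes N^0$ and $C^r\otimes N^0$ are coherent by Lemma~\ref{l:coh}. As $C$ is $\bZ$-flat, $\Tor_1^{\bZ}(Q,N^0)$ is the kernel of a map between the last two, so it is coherent too. Thus the middle term of \eqref{e:uct} is coherent.

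The cokernel of $\iota$ satisfies the same hypotheses as $N$. Iterating, we obtain a resolution $0\to N\to V\otimes N^0\to V\otimes N^1\to\cdots$, in which each $N^a$ is finitely presented, is killed by a positive integer, and has trivial action. This gives a first quadrant spectral sequence with coherent terms $\rH^b(P\otimes V\otimes N^a)$ converging to $\rH^{a+b}(P\otimes N)$.
\end{proof}

Give $W$ degree $1$. We say that a graded $P$-module $M$ has \emph{finite regularity} if its Koszul complex $\bigwedge^\bullet W\otimes M$ is exact in all sufficiently large degrees. A coherent graded $P_A$-module has finite regularity, since its Koszul homology is finitely generated and killed by $W$.

\begin{lemma}\label{l:koszul}
Let $M$ be a finitely presented, graded, $\GL_m$-equivariant $P_A$-module of finite regularity. Then $M$ has a finite equivariant resolution by modules $P\otimes N_i$, where each $N_i$ is a finitely presented $A$-module with $\GL_m$-action. If $n$ kills $M$, then we may arrange that it kills every $N_i$.
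\end{lemma}

\begin{proof}
The Koszul resolution of the diagonal $P\otimes P\to P$ is split over either factor. Tensoring it with $M$ gives an equivariant resolution $P\otimes\bigwedge^\bullet W\otimes M\to M$. Its differential has two terms: one moves a vector of $W$ into $P$, and the other moves it into $M$. Hence
\[
K^{\le r}=P\otimes\Big({\textstyle\bigwedge^\bullet} W\otimes M\Big)_{\le r}
\]
is a subcomplex, and $K^{\le r}/K^{\le r-1}$ is the tensor product of $P$ with the degree $r$ part of the Koszul complex of $M$. These quotients are exact for large $r$, so $K^{\le r}$ resolves $M$ for large $r$. Take $N_i=\bigoplus_{j\le r-i}\bigwedge^iW\otimes M_j$. This is a finite sum of finitely presented $A$-modules.
\end{proof}

\begin{proposition}\label{p:fp}
Let $A$ be torsion-coherent, and let $M$ be a finitely presented, graded, $\GL_m$-equivariant $P_A$-module. Suppose that $M[1/n_0]$ has finite regularity for some $n_0\ge1$. Then $\rH^0(M)$ is a finitely presented $C_A$-module.
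\end{proposition}

\begin{proof}
For every $n\ge1$, the modules $M[n]$ and $M/nM$ are coherent by Lemma~\ref{l:coh}, so they have finite regularity. Apply Lemma~\ref{l:induced}(2) to the spectral sequences of their resolutions from Lemma~\ref{l:koszul}. This shows that
\begin{equation}\label{e:coh}
\rH^j(M[n])\text{ and }\rH^j(M/nM)\text{ are coherent $C_A$-modules for all $j$ and $n$.}
\end{equation}
Next consider the exact sequences
\begin{equation}\label{e:two}
0\to M[n]\to M\xrightarrow{\,n\,} nM\to0,\qquad 0\to nM\to M\to M/nM\to0.
\end{equation}
For $n=n_0$, they show that $n_0$ acts bijectively on the Koszul homology of $M$ in large degrees. In those degrees $M$ and $M[1/n_0]$ have the same Koszul homology, so $M$ has finite regularity.

Choose a resolution $P\otimes N_\bullet\to M$ as in Lemma~\ref{l:koszul}. By Lemma~\ref{l:induced}(1), its terms are acyclic up to isogeny. Hence $\rH^0(M)$ is isogenous to the cokernel of $\rH^0(P\otimes N_1)\to\rH^0(P\otimes N_0)$, and so to a finitely presented module. We may therefore choose a finitely presented $C_A$-module $D$ and a map $\varphi\colon D\to\rH^0(M)$ whose kernel and cokernel are killed by some $n\ge1$.

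By \eqref{e:coh}, the kernel $D_1$ of $\varphi(D)\to\rH^0(M/nM)$ is finitely generated. It lies in $\rH^0(nM)$. The kernel of the boundary map $D_1\to\rH^1(M[n])$ is again finitely generated, and by \eqref{e:two} it equals $\varphi(D)\cap n\rH^0(M)=n\rH^0(M)$. Since $\rH^0(M)$ is an extension of $n\rH^0(M)$ by $\rH^0(M[n])$, it is finitely generated.

Finally, choose generators $g_1,\dots,g_s$ of $\rH^0(M)$ and elements $d_i\in D$ with $\varphi(d_i)=ng_i$. The finitely presented module
\[
D'=\Big(D\oplus\bigoplus_{i=1}^s C_A\epsilon_i\Big)\Big/\langle n\epsilon_i-d_i\rangle
\]
surjects onto $\rH^0(M)$, and the kernel is killed by $n^2$. This kernel is therefore the kernel of the map of coherent modules $D'[n^2]\to\rH^0(M[n^2])$, so it is finitely generated.
\end{proof}

To apply the proposition we must introduce a grading. Let $A_0$ be a finitely generated $\bZ$-algebra, and let $\GL_m$ act on a finitely generated $A_0$-algebra $R_0$. Choose a stable finite $A_0$-submodule $U\subset R_0$ which contains $1$ and generates $R_0$ as an algebra. Form the Rees algebra
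\[
R_0(U)=\bigoplus_{d\ge0}U^dz^d\subset R_0[z].
\]
Every $\GL_m$-module which is finite over $\bZ$ is a quotient of one which is finite free \cite[\S2.2]{Serre}. So $R_0(U)$ is a graded equivariant quotient of $P_{A_0}$ for a suitable $W$.

\begin{lemma}\label{l:rees}
Let $A$ be a torsion-coherent $A_0$-algebra. Suppose that $A$ is stably coherent, or that $R_0(U)[1/n_0]$ is flat over $A_0$ for some $n_0\geq1$. Then $\rH^0(R_0\otimes_{A_0}A)$ is a finitely presented $A$-algebra.
\end{lemma}

\begin{proof}
Put $M=R_0(U)\otimes_{A_0}A$. In the first case $M$ is coherent, so it has finite regularity. In the second case, each part of large degree of the Koszul complex of $R_0(U)[1/n_0]$ is a bounded exact complex of flat $A_0$-modules. It stays exact after base change, so $M[1/n_0]$ has finite regularity.

By Proposition~\ref{p:fp}, the ring $\rH^0(M)$ is finitely presented as a $C_A$-module, and hence as an $A$-algebra. As $M[1/z]=(R_0\otimes_{A_0}A)[z^{\pm1}]$, we have $\rH^0(R_0\otimes_{A_0}A)=\rH^0(M)[1/z]/(z-1)$.
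\end{proof}

The flatness condition holds for character varieties because homogeneous spaces are rigid in characteristic $0$.

\begin{lemma}\label{l:rigid}
Let $H\subset\GL_{m,A_0}$ be a flat closed subgroup with $X=\GL_m/H$ affine, and let $R_0=\sO(Y)$, with $Y$ as in \eqref{e:induce}. Then $U$ can be chosen so that $R_0(U)[1/n_0]$ is flat over $A_0$ for some $n_0\ge1$.
\end{lemma}

\begin{proof}
Let $V=V_k$, and let $U_X\subset\sO(X)$ consist of the functions whose coaction lies in $V\otimes\sO(X)$. This is a stable submodule. It is finite over $A_0$, since pullback along $\GL_m\to X$ embeds it in $V\otimes A_0$. Fix generators $\gamma_1,\dots,\gamma_N$ of $\Gamma$. Let $U\subset R_0$ be spanned by the image of $U_X$ and the pullbacks of $V$ along the maps $(\rho,x)\mapsto\rho(\gamma_i)$. For large $k$ it generates $R_0$. With these choices, $R_0(U)$ depends only on the $\GL_m$-scheme $X$, and its formation commutes with flat base change.

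Let $(\widehat A,\fm)$ be the completion of $A_0$ at a prime of residue characteristic $0$, and let $\kappa\subset\widehat A$ be a coefficient field. Put $B=\sO(X_{\widehat A})$. The isotypic components of $B$ are flat over $\widehat A$, being direct summands, and they are finite by the previous paragraph.

We lift the identity of $B/\fm B$ successively to equivariant $\kappa$-algebra maps $B/\fm B\to B/\fm^jB$. At each step lifts exist because $X_\kappa$ is smooth, and they form a torsor under a rational representation of $\GL_{m,\kappa}$, namely a module of derivations. Linear reductivity provides an equivariant lift. The isotypic components of $B$ are complete, so in the limit we obtain an equivariant algebra map $(B/\fm B)\otimes_\kappa\widehat A\to B$. By Nakayama's lemma and flatness, it is bijective on each isotypic component.

Thus $X_{\widehat A}$ descends to $\kappa$ as a $\GL_m$-scheme. So does $R_0(U)\otimes_{A_0}\widehat A$, which is therefore flat over $\widehat A$. The locus in $\Spec R_0(U)$ where flatness over $A_0$ fails is closed \cite[IV$_3$, 11.1.1]{EGA}, and we have shown that it has no point of characteristic $0$. Hence its ideal contains a positive integer $n_0$.
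\end{proof}

\section{Detecting torsion in the base}\label{s:examples}

We begin with disconnected groups. Let $B$ be a ring and let $\zeta\in B$ satisfy $\zeta^n=1$. Let $H_\zeta$ be the $B$-scheme $\bG_m\times(\bZ/n)^2$ with the group law
\[
(t,a,b)(t',a',b')=(tt'\zeta^{ab'},\,a+a',\,b+b').
\]
It is an extension of $(\bZ/n)^2$ by $\bG_m$. It admits a closed embedding into a general linear group, by induction from $\bG_m$.

\begin{lemma}\label{l:heis}
Let $n\geq2$. If $\fX(\bZ,H_\zeta)$ is of finite type over $B$, then $\Ann_B(\zeta-1)$ is finitely generated.
\end{lemma}

\begin{proof}
Conjugation by $(t',a,b)$ preserves the component $\{(t,0,1)\}$ and multiplies $t$ by $\zeta^a$. Hence
\[
\bigoplus_{j\in\bZ}\Ann_B(\zeta^j-1)\,t^j
\]
is a direct factor of $\sO(H_\zeta)^{H_\zeta}$. This ring is integral over $B[t^{\pm n}]$. If it is of finite type, then it is a finite $B[t^{\pm n}]$-module, and so is its direct summand $\Ann_B(\zeta-1)\cdot tB[t^{\pm n}]$.
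\end{proof}

The rest of this section proves the analogous statement for $\GL_m$.

\begin{proposition}\label{p:GL}
Let $n\ge2$ and $m=3(2n+1)$. There is a finitely generated group $\Gamma$ with the following property: if $A$ is a ring over which $\fX(\Gamma,\GL_m)$ is of finite type, then $A[n]$ is finitely generated.
\end{proposition}

Fix an odd prime $\ell\nmid n$ and a primitive $\ell$th root of unity $\omega$, and put $O=\bZ[1/\ell,\omega]$. For an associative $O$-algebra $\Lambda$, let $\Rep_r(\Lambda)$ be the scheme of $O$-algebra maps from $\Lambda$ to the $r\times r$ matrices. Our first step passes from algebras to groups. Universality statements for character varieties go back to Kapovich--Millson \cite{KM}, and Rapinchuk \cite{Rapinchuk} used elementary groups for this purpose in characteristic $0$. We need a version which is valid for schemes over $O$.

\begin{lemma}\label{l:group}
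Let $\Lambda\ne0$ be a finitely generated associative $O$-algebra. Let $\Gamma\subset\GL_3(\Lambda)$ be generated by the elementary matrices $e_{ij}(\lambda)$ and the diagonal group $D=\langle\omega\rangle^3$. Then $\Gamma$ is finitely generated. Over every $O$-algebra $A$, the scheme $\Rep_r(\Lambda)\git\GL_r$ is an open subscheme of $\fX(\Gamma,\GL_{3r})$.
\end{lemma}

\begin{proof}
The ring $\Lambda$ is finitely generated, so the same holds for $\Gamma$ by the relations
\begin{equation}\label{e:steinberg}
e_{ij}(\lambda)e_{ij}(\mu)=e_{ij}(\lambda+\mu),\qquad[e_{ij}(\lambda),e_{jk}(\mu)]=e_{ik}(\lambda\mu)\qquad(i,j,k\text{ distinct}).
\end{equation}

Let $\rho$ be a point of $\uHom(\Gamma,\GL_{3r})$ with values in an $A$-algebra. Let $L_i$ be the summand on which $D$ acts through its $i$th diagonal entry. The condition that $L_1$, $L_2$ and $L_3$ all have rank $r$ is open and closed. On this locus, let $v_{ij}(\lambda)\colon L_j\to L_i$ be the corresponding block of $\rho(e_{ij}(\lambda))$, and put $c_{ij}=v_{ij}(1)$. Let $Z$ be the open subscheme on which all $c_{ij}$ are invertible. It is the nonvanishing locus of the invariant function $\prod\det(c_{ij}c_{ji})$, so $Z\git\GL_{3r}$ is open in $\fX(\Gamma,\GL_{3r})$. It suffices to identify the stacks $[Z/\GL_{3r}]$ and $[\Rep_r(\Lambda)/\GL_r]$.

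Let $\rho$ lie in $Z$ and put $u(\lambda)=\rho(e_{12}(\lambda))$. Since $e_{12}(\lambda)$ commutes with $\diag(1,1,\omega)$, we can write
\[
u(\lambda)=\delta(\lambda)+v_{12}(\lambda)+w(\lambda),
\]
where $\delta(\lambda)$ is block diagonal and $w(\lambda)$ is the block $L_1\to L_2$. Conjugation by $\diag(\omega,1,1)$ gives
\[
u(\omega\lambda)=\delta(\lambda)+\omega v_{12}(\lambda)+\omega^{-1}w(\lambda).
\]
The differences of $1$, $\omega$ and $\omega^{-1}$ are units, so $v_{12}(\lambda)$ and $w(\lambda)$ are linear combinations of the commuting matrices $u(\omega^a\lambda)$. In particular $c_{12}w(\lambda)=w(\lambda)c_{12}$. The two sides lie in different diagonal blocks, so both vanish, and $w(\lambda)=0$.

It follows that $\delta$ is a homomorphism on the additive group of $\Lambda$. It satisfies $\delta(\omega\lambda)=\delta(\lambda)$, and $\omega-1$ is a unit, so $\delta=1$. By symmetry, $\rho(e_{ij}(\lambda))=1+v_{ij}(\lambda)$ for all $i\ne j$, and each $v_{ij}$ is $O$-linear.

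Now \eqref{e:steinberg} gives $v_{ij}(\lambda)v_{jk}(\mu)=v_{ik}(\lambda\mu)$. In particular $c_{ij}c_{jk}=c_{ik}$, whence $c_{ij}c_{ji}c_{ik}=c_{ik}$ and $c_{ij}c_{ji}=1$. We may thus use the $c_{ij}$ to identify $L_1$, $L_2$ and $L_3$. Taking $\lambda=1$ or $\mu=1$ shows that the six maps $v_{ij}$ then coincide, and they define a $\Lambda$-module structure on $L_1$. The inverse construction sends a $\Lambda$-module $L$ to the $\Gamma$-module $L^3$.
\end{proof}

Put $d=2n$. Let $\sigma\in S_d$ be a product of two disjoint $n$-cycles, and let $\Delta=\langle\sigma\rangle$. This group consists of even permutations, so it contains no transposition. For a finite free $\bZ$-module $E$, let $\sigma$ act on $E^{\otimes d}$ by
\[
\sigma(e_1\otimes\dots\otimes e_d)=e_{\sigma^{-1}(1)}\otimes\dots\otimes e_{\sigma^{-1}(d)}.
\]
Given $\theta=\sum_{j\in\bZ/n}\theta_j\sigma^j\in\bZ[\Delta]$, we define a ring $R_\theta(E)$. It is generated by variables $x_{ji}$ and $y_{ji}$ and by copies $u_i(E)$ and $v_i(E)$ of $E$, where $j\in\bZ/n$ and $1\le i\le d$. The relations are
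\begin{equation}\label{e:relations}
x_{ji}\,v_{\sigma^j(i)}(e)=y_{ji}\,u_i(e)\quad(e\in E),\qquad
\prod_ix_{ji}=\prod_ix_{0i},\qquad
\sum_j\theta_j\prod_iy_{ji}=0.
\end{equation}
We grade this ring by giving every generator degree $1$.

\begin{lemma}\label{l:summand}
The $\GL(E)$-module $E^{\otimes d}/\theta E^{\otimes d}$ is a direct summand of the degree $2d$ part of $R_\theta(E)$.
\end{lemma}

\begin{proof}
Give the polynomial ring on the generators the multigrading by the degree in each $x_{ji}$, each $y_{ji}$ and each copy of $E$. For $j\in\bZ/n$ and $I\subset\{1,\dots,d\}$, the map
\[
e_1\otimes\dots\otimes e_d\longmapsto\prod_{i\notin I}x_{ji}v_{\sigma^j(i)}(e_i)\prod_{i\in I}y_{ji}u_i(e_i)
\]
identifies $E^{\otimes d}$ with a multihomogeneous component $T_{j,I}$. These components are distinct. Let $T$ be their sum.

Multiply one of the relations \eqref{e:relations} by a multihomogeneous element. If one term of the product lies in $T$, then so do all the others. Indeed, the first relation links $T_{j,I}$ with $T_{j,I\cup\{i\}}$ for $i\notin I$, the second links $T_{j,\emptyset}$ with $T_{0,\emptyset}$, and the third links the components $T_{j,\{1,\dots,d\}}$. Hence the quotient of $T$ by these relations is a direct summand of $R_\theta(E)$.

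The first two relations identify every $T_{j,I}$ with a single copy of $E^{\otimes d}$, by the map $t\mapsto\sigma^jt$. The third relation then reads $\theta t=0$.
\end{proof}

Let $L=\bZ^d$ and $\nu=\sum_j\sigma^j$, and put
\[
Q_1=L^{\otimes d}/\nu L^{\otimes d},\qquad Q_2=(L^*)^{\otimes d}/(\sigma-1)(L^*)^{\otimes d}.
\]

\begin{lemma}\label{l:detect}
For every ring $A$ there is an $A$-linear surjection $(Q_1\otimes Q_2\otimes A)^{\GL_d}\to A[n]$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_d$ be the standard basis of $L$. The weight $(1,\dots,1)$ part of $L^{\otimes d}$ has the basis $b_\pi=b_{\pi(1)}\otimes\dots\otimes b_{\pi(d)}$, indexed by $\pi\in S_d$. Permutation matrices act on $\pi$ by left multiplication, and $\Delta$ permutes tensor factors by right multiplication.

The weight $(1,\dots,1)$ part of $Q_1$ is therefore a direct sum over $S_d/\Delta$, whose summand at the identity coset is $J=\bZ[\Delta]/\bZ\nu$. Likewise, the weight $(-1,\dots,-1)$ part of $Q_2$ is $\bZ[S_d/\Delta]$. Projection to these weights and to the identity coset in both factors defines a map
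\[
\mathrm{pr}\colon Q_1\otimes Q_2\otimes A\to J\otimes A,
\]
which is equivariant for the permutation matrices in $\Delta$. So $\mathrm{pr}$ sends invariants into $(J\otimes A)^\Delta$.

The class of $\sum a_j\sigma^j$ in $J\otimes A$ is $\Delta$-invariant exactly when $a_j-a_{j-1}$ is independent of $j\in\bZ/n$. Taking this difference identifies $(J\otimes A)^\Delta$ with $A[n]$. It remains to show that every $w\in(J\otimes A)^\Delta$ is the image of an invariant.

Regard $w$ as an element of $Q_1\otimes A$ and put
\[
\xi=\sum_{\tau\in S_d/\Delta}\sgn(\tau)\,\tau w,
\]
where $\tau$ acts as a permutation matrix. The diagonal torus acts on $\xi$ through $\det$. A transposition $s=(i\ j)$ acts freely on $S_d/\Delta$, so $\xi=(1-s)\xi'$, where $\xi'$ is a linear combination of images of the $b_\pi$. The tensor $(1-s)b_\pi$ has $\pm(b_i\otimes b_j-b_j\otimes b_i)$ in two positions and other basis vectors in the remaining ones. It is therefore fixed by the root subgroup $e_{ij}$. Thus all root subgroups fix $\xi$, and $\GL_d$ acts on $\xi$ through $\det$.

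The same construction, applied to the identity coset in $\bZ[S_d/\Delta]$, gives $\eta\in Q_2$ on which $\GL_d$ acts through $\det^{-1}$. Then $\xi\otimes\eta$ is invariant and $\mathrm{pr}(\xi\otimes\eta)=w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:GL}]
Put $R=R_\nu(L)\otimes R_{\sigma-1}(L^*)$. A point of $\Spec R$ is a collection of scalars, covectors on $L$ and vectors in $L$, satisfying two sets of equations \eqref{e:relations}.

Consider a quiver with two vertices, of dimensions $d$ and $1$. Place a loop at the second vertex for each scalar, an arrow to the second vertex for each covector, and an arrow from it for each vector. All the equations are linear relations among paths. Let $\Lambda$ be the quotient of the path algebra over $O$ by these relations, and let $\Gamma$ be the group of Lemma~\ref{l:group}.

Representations with dimension vector $(d,1)$ form an open and closed substack of the stack $[\Rep_{d+1}(\Lambda)/\GL_{d+1}]$. This substack is $[\Spec(R\otimes O)/(\GL_d\times\bG_m)]$, and $\bG_m$ acts through the center of $\GL_d$. So for every $O$-algebra $A$, the spectrum of $B=(R\otimes A)^{\GL_d}$ is open in $\fX(\Gamma,\GL_m)$.

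Now suppose that $\fX(\Gamma,\GL_m)$ is of finite type over a ring $A$. It remains so over the flat $A$-algebra $A\otimes O$. Since $\ell$ is invertible modulo $n$, we have $(A\otimes O)[n]\cong A[n]^{\ell-1}$ as $A$-modules, and this is finitely generated over $A\otimes O$ only if $A[n]$ is finitely generated over $A$. We may thus assume that $A$ is an $O$-algebra.

Then $B$ is a nonnegatively graded $A$-algebra of finite type with $B_0=A$. Hence $B_{4d}$ is a finite $A$-module. By Lemma~\ref{l:summand} it has $(Q_1\otimes Q_2\otimes A)^{\GL_d}$ as a direct summand, and by Lemma~\ref{l:detect} it surjects onto $A[n]$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The conclusions are fppf-local on $S$, and the hypotheses pass to fppf covers. So we may assume that $S=\Spec A$, that $H\subset\GL_m$ has affine quotient, and that $G\subset\GL_{m'}$.

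To prove that $F$ is integral, it is enough to treat its composite with $\fX(\Gamma',G)\to\fX(\Gamma',\GL_{m'})$. We therefore take $G=\GL_{m'}$. All the data descend to a finitely generated subring of $A$, and invariants commute with filtered colimits, so we may also assume that $A$ is finitely generated over $\bZ$. By (A) and \eqref{e:induce}, both $\fX(\Gamma,H)=\Spec B$ and $\fX(\Gamma',G)=\Spec B'$ are then of finite type over $\bZ$, and $\uHom(\Gamma,H)\to\Spec B$ is surjective.

We check the valuative criterion. Let $O$ be a DVR with fraction field $K$, and let $y\colon B\to K$ be a ring map sending the image of $B'$ into $O$. We must show that $y(B)\subset O$. This can be tested after completing $O$ and extending $K$ finitely, so we may assume that $O$ is complete and that $y$ comes from a homomorphism $\psi\colon\Gamma\to H(K)$.

For $\gamma'\in\Gamma'$, the coefficients of the characteristic polynomial of $f\psi h(\gamma')$ are values of elements of $B'$, so they lie in $O$. Every $\gamma\in\Gamma$ has a positive power conjugate to some $h(\gamma')$. Hence all eigenvalues of $f\psi(\gamma)$ are integral, and $f\psi(\Gamma)$ is bounded by Lemma~\ref{l:bass}. Every function on $H$ satisfies a monic equation over $\sO(G)$, so $\psi(\Gamma)$ is bounded as well. By Theorem~\ref{t:aux}(1), $\psi$ is $H(\ov K)$-conjugate to a homomorphism into $H(\ov O)$. Thus $y(B)\subset\ov O\cap K=O$. This proves that $F$ is integral.

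We return to a general ring $A$. An integral morphism of finite type is finite, so it remains to prove the assertions about $\fX(\Gamma,H)$. In case (1), we may assume that the embedding $H\subset\GL_m$ is defined over $\bZ$, and the assertion follows from \eqref{e:induce}, Lemma~\ref{l:overZ} and (A). In case (2), we descend $H\subset\GL_m$ to a finitely generated subring $A_0\subset A$ and apply \eqref{e:induce} with Lemmas~\ref{l:rigid} and~\ref{l:rees}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:aux}(2)]
We may again assume that $H\subset\GL_m$ has affine quotient. Then $Z'=\GL_m\times^HZ$ is affine and finitely presented over $\GL_m/H$, and hence over $A$. We have $Z\git H=Z'\git\GL_m$. Descend the $\GL_m$-scheme $Z'$ to a finitely generated subring of $A$ and apply Lemma~\ref{l:rees}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
In both parts the target of $F$ is of finite type by (B), so the hypothesis implies that the source is of finite type. Part (1) now follows from Proposition~\ref{p:GL}, applied to the affine open subschemes of $S$.

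For (2), let $\Spec B$ be locally of finite presentation over $S$, and let $n\ge2$. By Lemma~\ref{l:heis}, the annihilator of $\zeta-1$ is finitely generated whenever $\zeta$ is an $n$th root of unity in a finitely presented $B$-algebra. We use this twice.

First let $Z_n=\bZ[\zeta]/(1+\zeta+\dots+\zeta^{n-1})$. Multiplication by $\zeta-1$ is injective on the free abelian group $Z_n$, with cokernel $\bZ/n$. So its kernel on the finite $B$-algebra $Z_n\otimes B$ is $\Tor_1^{\bZ}(\bZ/n,B)=B[n]$. Thus $B[n]$ is finitely generated.

Next let $I\subset B$ be a finitely generated ideal and let $b\in B[n]$. In $(B/I)[\epsilon]/(\epsilon^2)$, the element $\zeta=1+\epsilon b$ satisfies $\zeta^n=1$, and the annihilator of $\zeta-1$ is $\Ann_{B/I}(b)\oplus\epsilon(B/I)$. It follows that the ideal $(I:b)$ is finitely generated. Any ideal $(b_1,\dots,b_r)\subset B[n]$ is therefore an iterated extension of the finitely presented modules $B/((b_1,\dots,b_{i-1}):b_i)$, and so it is finitely presented. Hence $B[n]$ is coherent.
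\end{proof}

\end{document}
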